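\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\z}{\mathbb{Z}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\spec}{\mathrm{Spec}\,}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\br}{\mathrm{Br}\,}
\newcommand{\brnr}{\mathrm{Br}_{\mathrm{nr}}}
\newcommand{\pic}{\mathrm{Pic}\,}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\cores}{\mathrm{Cor}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\sln}{\mathrm{SL}_n}
\newcommand{\f}{\mathrm{f}}
\newcommand{\sol}{\mathrm{sol}}

\title{The Hasse principle for homogeneous spaces:\\ one prime at a time}
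\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X$ be a homogeneous space of a connected linear group over a number field, with arbitrary stabiliser, and let $p$ be a prime. We prove that Colliot-Th\'el\`ene's conjecture on the Brauer--Manin obstruction holds for $X$ up to an extension of degree prime to $p$, and that this extension can be controlled in either of two ways. Its degree can be taken to divide the product of the orders of the non-abelian composition factors of the component group of the stabiliser, or it can be taken to be solvable. We also show that the index of $X$ is the greatest common divisor of the degrees of its solvable points, and that the local-global theorem of Harpaz and Wittenberg holds with zero-cycles supported on such points. The conjecture over the ground field itself remains open.

\textbf{Keywords:} homogeneous spaces, Hasse principle, Brauer--Manin obstruction, zero-cycles, solvable points.

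\textbf{Classification (MSC 2020):} 11E72, 14G12, 14M17.
\end{abstract}

\section{Introduction}\label{section intro}

Fix a number field $k$, with set of places $\Omega_k$, and a smooth, geometrically integral $k$-variety $X$. Global reciprocity confines the rational points of $X$ to a closed subset of $\prod_v X(k_v)$, the Brauer--Manin set (see Section \ref{section BM}). The best one can hope for is therefore the equality
\begin{equation}\label{BM}
\overline{X(k)}=\left[\prod_{v\in\Omega_k}X(k_v)\right]^{\brnr},\tag{BM}
\end{equation}
which settles both the Hasse principle and weak approximation for $X$. Colliot-Th\'el\`ene \cite{CT} has conjectured \eqref{BM} for rationally connected varieties. We study the case where $X$ is a homogeneous space of a connected linear $k$-group. We write $\bar H$ for the stabiliser of a geometric point and $\bar H^\f$ for its finite group of components.\\

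For connected $\bar H$, property \eqref{BM} is due to Borovoi \cite{Borovoi96}, after Sansuc \cite{Sansuc81}. Demarche and Lucchini Arteche \cite{DLA} reduced the general case to that of $\sln$ and finite $\bar H$. Harpaz and Wittenberg \cite{HW} then treated supersolvable stabilisers, and Demeio \cite{Demeio} has recently treated all solvable ones. For non-solvable stabilisers the conjecture contains the inverse Galois problem, and even approximation at the real places is known only in special cases (cf.~\cite{HNL}).

For arbitrary stabilisers, the main known result concerns zero-cycles. Harpaz and Wittenberg \cite{HW} proved Conjecture (E) for $X$. It contains the implication
\begin{equation}\label{E1}
\left\{\begin{array}{c}\text{there are local zero-cycles of degree $1$}\\ \text{orthogonal to $\brnr X$}\end{array}\right\}\ \Rightarrow\ I(X)=1,\tag{E$_1$}
\end{equation}
where the \emph{index} $I(X)$ is the greatest common divisor of the degrees of the closed points. So if the Brauer--Manin set is not empty, then for each prime $p$ there is a point over some extension of degree prime to $p$. Their theorem says nothing more about this extension, whereas the conjecture predicts that it can be taken to be trivial.\\

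Our aim is to control this extension, for every stabiliser. For a finite group $F$, let $\nu(F)$ be the product of the orders of the non-abelian composition factors of $F$, counted with multiplicity. Call a finite extension \emph{solvable} if the Galois group of its Galois closure is solvable, and call a closed point solvable if its residue field is.

\begin{thm}[Consequence of Theorem \ref{main thm}]\label{thm points}
Let $X$ be a homogeneous space of a connected linear $k$-group, let $(x_v)$ lie in its Brauer--Manin set, and let $p$ be a prime. Then:
\begin{itemize}
\item[(a)] $X$ has a point over an extension whose degree is prime to $p$ and divides $\nu(\bar H^\f)$;
\item[(b)] $X$ has a point over a solvable extension of degree prime to $p$.
\end{itemize}
In both cases, given a finite set $S$ of places, the point can be chosen with all its conjugates arbitrarily close to $x_v$ for each $v\in S$.
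\end{thm}

The bound in (a) does not depend on $k$, on $S$, on the action of Galois on $\bar H$, or on the abelian composition factors of $\bar H^\f$. It equals $1$ when $\bar H^\f$ is solvable. If, for instance, the only non-abelian composition factor is one copy of $A_5$, the proof gives points over extensions of degrees $5$ and $6$.

Part (b) has a counterpart for zero-cycles of any degree. It strengthens the theorem of Harpaz and Wittenberg.

\begin{thm}[Consequence of Theorem \ref{main thm}]\label{thm cycles}
Let $X$ be a homogeneous space of a connected linear $k$-group and let $X^c$ be a smooth compactification.
\begin{itemize}
\item[(a)] The index of $X$ is the greatest common divisor of the degrees of its solvable closed points.
\item[(b)] Let $(z_v)_{v\in\Omega_k}$ be local zero-cycles of degree $\delta$, orthogonal to $\brnr X$. For every $N\geq 1$ and every finite $S\subset\Omega_k$, there is a zero-cycle of degree $\delta$ on $X$, supported on solvable points, with the same class as $z_v$ in $\CH_0(X^c_{k_v})/N$ for all $v\in S$.
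\end{itemize}
\end{thm}

Solvable points are hard to produce on general varieties, already on curves of genus one (cf.~\cite{Pal}, \cite{CW}). On a homogeneous space their existence is classical, and the issue is their degree. Theorem \ref{thm cycles} has a consequence in which the Brauer group does not appear: an embedding problem with arbitrary finite kernel which has a solution over an extension of degree prime to $p$ has one over a solvable extension of degree prime to $p$ (Corollary \ref{cor embedding}).

These results fall short of \eqref{BM}, and they realise no new Galois groups. A remark at the end of the paper shows that treating two primes at once would already require the construction of non-solvable extensions.\\

The deep arithmetic input is Demeio's theorem, combined with the reduction of \cite{DLA}. Working with one Sylow subgroup at a time is the strategy of \cite{HW}. There the ground field is first enlarged so that Galois acts through a $p$-group, and this loses control of both the degree and the Galois group. We keep the ground field and use the Frattini argument instead, as Springer \cite{Springer} did in his study of non-abelian $H^2$. The passage from points over extensions to zero-cycles goes back to Liang \cite{Liang}, whose extensions come from Hilbert's irreducibility theorem and are not solvable in general. The main new step is to carry out this passage inside the solvable closure of $k$. For this we stack three extensions: the fixed field of a Sylow subgroup, a torsor under an induced module, and a tower of cyclic extensions of degree $p$.\\

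Section \ref{section prel} states the results we quote. Section \ref{section sylow} constructs, over any field of characteristic $0$, a cover of $X$ of degree prime to $p$ whose stabiliser has solvable component group. Section \ref{section cycles} turns local zero-cycles into local points over a solvable extension; it applies to any variety. The main theorem and its consequences are proved in Section \ref{section main}.

\section{Preliminaries}\label{section prel}

Fields have characteristic $0$. For a field $K$ we fix an algebraic closure $\bar K$ and put $\Gamma_K=\gal(\bar K/K)$. The letter $k$ always denotes a number field. Varieties are smooth and geometrically integral. We use the following notation:
\begin{itemize}
\item $Z_0(X)$ is the group of zero-cycles on $X$;
\item if $A$ is a finite \'etale $K$-algebra and $y\in X(A)$, then $[y]\in Z_0(X)$ is the direct image of $\spec A$ under $y$, a cycle of degree $\dim_K A$;
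\item $M\{p\}$ is the $p$-primary part of a torsion abelian group $M$;
\item $\ord_p$ is the $p$-adic valuation on $\z$.
\end{itemize}
Two facts about a tower $K_2/K_1/k$ will be used without mention. If both steps are solvable, then so is $K_2/k$. If $k'/k$ is Galois, $K_1$ is linearly disjoint from $k'$ over $k$, and $K_2$ is linearly disjoint from $k'K_1$ over $K_1$, then $K_2$ is linearly disjoint from $k'$ over $k$.

\subsection{The Brauer--Manin obstruction}\label{section BM}

Our reference is \cite{CTS}. Let $X$ be a $k$-variety, $X^c$ a smooth projective compactification, and $\brnr X=\br X^c$. For $\alpha\in\brnr X$ and $z=\sum n_PP\in Z_0(X_{k_v})$, put
\[\langle\alpha,z\rangle_v=\sum_P n_P\,\inv_{k_v(P)}\,\alpha(P)\in\q/\z .\]
If $L/k_v$ is finite and $y\in X(L)$, then $\langle\alpha,[y]\rangle_v=\inv_L\,\alpha(y)$. For given $\alpha$, the map $\langle\alpha,\cdot\rangle_v$ is identically zero for almost all $v$.

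An \emph{adelic zero-cycle of degree $\delta$} is a family $(z_v)_{v\in\Omega_k}$ of cycles $z_v\in Z_0(X_{k_v})$ of degree $\delta$. Every zero-cycle on $X^c_{k_v}$ is rationally equivalent to one supported on $X_{k_v}$, so nothing is lost by working on $X$. The family is \emph{orthogonal} to $\alpha$ if $\sum_v\langle\alpha,z_v\rangle_v=0$. The Brauer--Manin set consists of the families $(x_v)\in\prod_vX(k_v)$ such that $([x_v])$ is orthogonal to all of $\brnr X$. By reciprocity, a global zero-cycle is orthogonal to $\brnr X$, and every adelic zero-cycle is orthogonal to the image of $\br k$.

Let $\pi:Y\to X$ be a finite \'etale morphism of $k$-varieties. The corestriction $\cores_\pi:\br Y\to\br X$ commutes with base change and is compatible with residues (cf.~\cite[\S1.4, \S3.8]{CTS}). Hence it maps $\brnr Y$ into $\brnr X$, and
\begin{equation}\label{projection}
\langle\alpha,\pi^*z\rangle_v=\langle\cores_\pi\alpha,z\rangle_v\qquad\text{for }\alpha\in\brnr Y,\ z\in Z_0(X_{k_v}).
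\end{equation}

\subsection{Homogeneous spaces}\label{section hom}

Groups act on the left. Let $X$ be a homogeneous space of a connected linear group $G$ over a field $K$. The group $\mathcal G=G(\bar K)\rtimes\Gamma_K$ acts transitively on $X(\bar K)$ by $(g,\sigma)\cdot x=g\,\sigma(x)$. Fix $x\in X(\bar K)$, with stabiliser $\bar H$ in $G_{\bar K}$ and stabiliser $E_X$ in $\mathcal G$. We get an extension of topological groups
\[1\to\bar H(\bar K)\to E_X\to\Gamma_K\to1,\]
in which $\bar H(\bar K)$ is discrete (cf.~\cite[\S2.3]{DLA}). Dividing by the points of the identity component $\bar H^\circ$ gives an extension of profinite groups
\[1\to\bar H^\f\to E_X^\f\to\Gamma_K\to1.\]

\begin{thm}[Demeio; Demarche and Lucchini Arteche]\label{thm solvable}
Let $Y$ be a homogeneous space of a connected linear group over a number field. If the geometric stabiliser of $Y$ has solvable component group, then $Y$ satisfies \eqref{BM}.
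\end{thm}

\begin{proof}
For homogeneous spaces of $\sln$ with finite solvable geometric stabiliser, this is \cite[Thm.~1.1]{Demeio}. By \cite[Thm.~5.2, Prop.~5.3]{DLA}, property \eqref{BM} for $Y$ follows from \eqref{BM} for some homogeneous space of $\sln$ whose stabiliser is finite and is an extension of the given component group by an abelian group. Such an extension is solvable.
\end{proof}

A homogeneous space $Y$ of a connected linear group is geometrically unirational. Hence $\bar Y^c$ is rationally connected, $\pic\bar Y^c$ is free of finite rank, and $\br\bar Y^c$ is finite. We need two consequences. The first is \cite[Prop.~3.1.1]{Liang}; we recall its proof.

\begin{lem}\label{lem brauer}
Let $Y$ be a homogeneous space of a connected linear $k$-group. There are a finite subgroup $B\subset\brnr Y$ and a finite Galois extension $k'/k$ such that, for every finite extension $K/k$ linearly disjoint from $k'$, the images of $B$ and $\br K$ generate $\brnr Y_K$.
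\end{lem}

\begin{proof}
Put $\Pi=\pic\bar Y^c$. Since $H^3(K,\mathbb G_{\mathrm m})=0$ for a number field $K$, the Hochschild--Serre spectral sequence gives an exact sequence
\[0\to H^1(K,\Pi)\to\brnr Y_K/\br K\to(\br\bar Y^c)^{\Gamma_K}\xrightarrow{\,d_K\,}H^2(K,\Pi),\]
functorial in $K$. In particular $\brnr Y/\br k$ is finite. As $\brnr Y$ is torsion, some finite subgroup $B$ maps onto this quotient.

Choose $k'$ so that $\Gamma_{k'}$ acts trivially on $\Pi$ and on $\br\bar Y^c$, and so that the finite image of $d_k$ vanishes in $H^2(k',\Pi)$. Put $\Theta=\gal(k'/k)$. If $K$ is linearly disjoint from $k'$, then $\Gamma_K$ maps onto $\Theta$, and $H^1(Kk',\Pi)=0$. So the first and third terms of the sequence are the same for $k$ and for $K$. Moreover the image of $d_k$ lies in $H^2(\Theta,\Pi)$, which injects into $H^2(K,\Pi)$. Therefore $\ker d_k=\ker d_K$, and the map $\brnr Y/\br k\to\brnr Y_K/\br K$ is onto.
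\end{proof}

The second is a theorem of Koll\'ar: on a smooth projective rationally connected variety over a local field, $R$-equivalence classes are open \cite[Cor.~1.5]{Kollar}. We use it in the following form.

\begin{lem}\label{lem kollar}
Let $X$ be a homogeneous space of a connected linear $k$-group and let $L/k_v$ be a finite extension. The map $X(L)\to\CH_0(X^c_{k_v})$ sending $y$ to the class of $[y]$ is locally constant.
\end{lem}

\subsection{Extensions with given completions}

In the next two statements, $S\subset\Omega_k$ is finite and $k'/k$ is a finite Galois extension.

\begin{lem}\label{lem GW}
Let $\ell$ be a prime. Every family of characters $\chi_v:\Gamma_{k_v}\to\z/\ell$, for $v\in S$, comes from a character of $\Gamma_k$ which defines an extension of degree $\ell$ linearly disjoint from $k'$.
\end{lem}

\begin{proof}
Add to $S$ a new finite place which splits completely in $k'$, with a non-trivial character. Then apply the Grunwald--Wang theorem \cite[Ch.~IX, \S2]{NSW}, which has no exceptional case in prime degree. The resulting extension is not contained in $k'$, so it is linearly disjoint from $k'$.
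\end{proof}

\begin{lem}[{\cite[Lem.~4.1.2]{CHT}}]\label{lem CHT}
For $v\in S$, let $M_v/k_v$ be a finite Galois extension. There is a finite solvable Galois extension $M/k$, linearly disjoint from $k'$, whose completions above each $v\in S$ are isomorphic to $M_v$.
\end{lem}

\section{``Sylow covers'' of a homogeneous space}\label{section sylow}

A Sylow subgroup of $\bar H^\f$ is usually not the stabiliser of a cover of $X$ defined over the ground field. This section shows that a slightly larger subgroup, which is still solvable, always is. Note that $\nu$ is multiplicative in exact sequences, and that $\nu(F)$ divides $|F|$.

\begin{lem}\label{lem frattini}
Let $1\to F\to E\to\Gamma\to1$ be an extension of profinite groups with $F$ finite, and let $p$ be a prime. There is an open subgroup $E'\subset E$ mapping onto $\Gamma$ such that $F'=E'\cap F$ is solvable and $[F:F']$ is a divisor of $\nu(F)$ prime to $p$.
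\end{lem}

\begin{proof}
We use induction on $|F|$. If $F$ is solvable, take $E'=E$. Otherwise let $R$ be the largest solvable normal subgroup of $F$, and let $N/R$ be the socle of $F/R$. Then $N/R$ is a non-trivial product of non-abelian simple groups. Both $R$ and $N$ are characteristic in $F$, hence normal in $E$.

Put $\ell=p$ if $p$ divides $|N/R|$; otherwise let $\ell$ be any prime divisor of $|N/R|$. Let $Q/R$ be a Sylow $\ell$-subgroup of $N/R$, and let $E_1$ be the normaliser of $Q$ in $E$. It is open. Every conjugate of $Q$ under $E$ is a conjugate under $N$, so $E=NE_1$ and $E_1$ maps onto $\Gamma$.

Put $F_1=E_1\cap F$, $N_1=E_1\cap N$ and $i=[F:F_1]=[N:N_1]$. We have $i>1$, because $N/R$ has no non-trivial normal $\ell$-subgroup. The integer $i$ divides $|N/R|$ and is prime to $\ell$, so it is prime to $p$ in both cases. Since $F_1/N_1\cong F/N$ and $R\subset N_1$, we have $\nu(F_1)=\nu(F/N)\,\nu(N_1/R)$. Thus $i\,\nu(F_1)$ divides
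\[\nu(F/N)\cdot i\,|N_1/R|=\nu(F/N)\,|N/R|=\nu(F).\]
The induction hypothesis, applied to $1\to F_1\to E_1\to\Gamma\to1$, gives the required subgroup.
\end{proof}

\begin{pro}\label{prop cover}
Let $X$ be a homogeneous space of a connected linear group $G$ over a field $K$, with geometric stabiliser $\bar H$, and let $p$ be a prime. There are a homogeneous space $Y$ of $G$ and a finite \'etale equivariant $K$-morphism $\pi:Y\to X$ such that:
\begin{itemize}
\item the geometric stabiliser of $Y$ has solvable component group;
\item the degree of $\pi$ is prime to $p$ and divides $\nu(\bar H^\f)$.
\end{itemize}
\end{pro}

\begin{proof}
Apply Lemma \ref{lem frattini} to $E_X^\f$. Let $E'\subset E_X$ be the inverse image of the subgroup obtained, and let $\bar H'\subset\bar H$ be the open subgroup with $\bar H'(\bar K)=E'\cap\bar H(\bar K)$. Put $\bar Y=G_{\bar K}/\bar H'$, with base point $y$.

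Since $E'$ maps onto $\Gamma_K$, we have $\bar Y(\bar K)=\mathcal G/E'$, so $\Gamma_K$ acts on this set. If $(g_\sigma,\sigma)\in E'$, then $\sigma$ sends $gy$ to $\sigma(g)g_\sigma^{-1}y$; thus $\sigma$ acts by a $\sigma$-semilinear automorphism of $\bar Y$. As $E'$ is open, we may take $g_\sigma=1$ for $\sigma$ in an open subgroup of $\Gamma_K$. We therefore have a Galois descent datum on the quasi-projective variety $\bar Y$. It is compatible with the action of $G$ and with the projection to $X_{\bar K}$. Descent gives $Y$ and $\pi$, and $\pi$ is finite \'etale of degree $[\bar H:\bar H']$.
\end{proof}

\begin{rem}
The passage from $E'$ to $Y$ is a special case of the equivalence between homogeneous spaces and embedded gerbes in \cite[Prop.~3.2]{DLA}.
\end{rem}

\section{``Turning a zero-cycle into a point''}\label{section cycles}

Throughout this section we fix a prime $p$, a finite set $S\subset\Omega_k$ and a finite Galois extension $k'/k$.

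An effective zero-cycle on $Y_{k_v}$ is a point with values in an \'etale $k_v$-algebra. Finitely many such algebras of the same degree are always the completions of one extension of $k$. That extension usually cannot be solvable, because the local Galois groups need not fit into a transitive solvable permutation group. We shall see that this difficulty disappears if the cycles are prescribed only modulo a power of $p$ and up to a unit. We begin with two constructions of fields.

\subsection{Two kinds of solvable extensions}

\begin{lem}\label{lem affine}
Let $N\geq1$. For $v\in S$, let $L_{v,1},\dots,L_{v,r_v}$ be finite extensions of $k_v$, not necessarily distinct. There is a solvable extension $K/k$, linearly disjoint from $k'$, with $[K:k]\equiv1\pmod N$, such that $\prod_iL_{v,i}$ is a direct factor of $K\otimes_kk_v$ for each $v\in S$.
\end{lem}

\begin{proof}
By Lemma \ref{lem CHT}, there is a solvable Galois extension $M/k$ whose completion at a chosen place above $v$ contains all the $L_{v,i}$, for each $v\in S$. Let $\Delta=\gal(M/k)$, let $D_v\subset\Delta$ be the decomposition group at that place, and let $D_{v,i}\subset D_v$ be the subgroup fixing $L_{v,i}$. Choose an integer $r\geq1$ with $r\geq r_v$ for all $v\in S$, and a prime $q\equiv1\pmod N$ not dividing $[k':k]$. Consider the $\Gamma_k$-module
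\[V=\ff_q[\Delta]^r.\]

For every finite $T\subset\Omega_k$, the map $H^1(k,V)\to\prod_{v\in T}H^1(k_v,V)$ is onto. This follows from Shapiro's lemma and from Lemma \ref{lem GW} over $M$. Let $T$ consist of $S$ and, for each vector in a basis of $V$, one new finite place which splits completely in $M$. Choose a cocycle $\xi$ whose class is trivial at the places of $S$ and which, at each new place, is the unramified homomorphism sending Frobenius to the corresponding basis vector. The restriction of $\xi$ to $\Gamma_M$ is then a surjective homomorphism onto $V$.

Let $Z$ be the set $V$ with the affine action $\sigma*a=\sigma a+\xi_\sigma$. This action is transitive, so $Z$ corresponds to a field $K$ of degree $q^{r|\Delta|}$ over $k$. It factors through $V\rtimes\Delta$, so $K/k$ is solvable. The degree is congruent to $1$ modulo $N$. It is also prime to $[k':k]$, so $K$ is linearly disjoint from $k'$.

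For $v\in S$, the $\Gamma_{k_v}$-set $Z$ is isomorphic to $V$ with its linear action. Consider the vector whose $i$-th coordinate is $\sum_{d\in D_{v,i}}d$ and whose other coordinates vanish. Its stabiliser is $D_{v,i}$, and different values of $i$ give different orbits. These orbits are the required factors of $K\otimes_kk_v$.
\end{proof}

\begin{defi}
A finite \'etale algebra over a field is \emph{$p$-split} if it is split by a Galois extension whose degree is a power of $p$.
\end{defi}

This property is preserved by products and by extension of the base field.

\begin{lem}\label{lem tower}
Let $a\geq0$. For $v\in S$, let $A_v$ be a $p$-split \'etale $k_v$-algebra of degree $p^a$. There is a solvable extension $K/k$ of degree $p^a$, linearly disjoint from $k'$, with $K\otimes_kk_v\cong A_v$ for each $v\in S$.
\end{lem}

\begin{proof}
We use induction on $a$; the case $a=0$ is trivial. The group $\Gamma_{k_v}$ acts on the $p^a$ geometric points of $\spec A_v$ through a Sylow $p$-subgroup of the symmetric group. Such a subgroup is an iterated wreath product. It preserves a partition into $p$ parts of size $p^{a-1}$, which it permutes through $\z/p$. We obtain a character $\chi_v:\Gamma_{k_v}\to\z/p$ and the associated \'etale algebra $B_v\subset A_v$ of degree $p$, over which $A_v$ is free of rank $p^{a-1}$.

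Lemma \ref{lem GW} gives a cyclic extension $k_1/k$ of degree $p$, linearly disjoint from $k'$, with $k_1\otimes_kk_v\cong B_v$ for $v\in S$. Then $A_v=\prod_{w|v}A_w$, where each $A_w$ is a $p$-split \'etale algebra of degree $p^{a-1}$ over the completion $k_{1,w}$. We conclude by the induction hypothesis over $k_1$.
\end{proof}

\subsection{From local cycles to local points}

If $K/k$ is finite, $w$ is a place of $K$ above $v$ and $y_w\in Y(K_w)$, we regard $[y_w]$ as a zero-cycle on $Y_{k_v}$.

\begin{pro}\label{prop spread}
Let $Y$ be a $k$-variety. For $v\in S$, let $z_v\in Z_0(Y_{k_v})$ have degree $\delta\neq0$, independent of $v$. Let $m\geq1$ and let $N'\geq1$ be prime to $p$. Then there are a solvable extension $K/k$ linearly disjoint from $k'$, an integer $u$ prime to $p$, and points $y_w\in Y(K_w)$ for the places $w$ above $S$, such that:
\begin{itemize}
\item[(i)] $\ord_p[K:k]=\ord_p\delta$;
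\item[(ii)] for $w$ above $v\in S$, the image of $y_w$ in $Y_{k_v}$ lies in the support of $z_v$;
\item[(iii)] for $v\in S$, the cycle $t_v=\sum_{w|v}[y_w]$ satisfies $t_v\equiv uz_v\pmod{p^m}$ and $t_v\equiv0\pmod{N'}$ in $Z_0(Y_{k_v})$.
\end{itemize}
\end{pro}

\begin{proof}
Write $\delta=p^a\delta'$ with $\delta'$ prime to $p$.

\paragraph*{Step 0: We may assume that $N'=1$ and $\delta'\equiv1\pmod{p^m}$.}
Suppose we have a solution $K$ for $N'=1$. Repeated use of Lemma \ref{lem GW} gives a solvable extension of $K$ of degree $N'$ which is still linearly disjoint from $k'$. Viewing the points $y_w$ over its completions multiplies each $t_v$ by $N'$, and this solves the problem for $N'$. For the second assumption, multiply all the $z_v$ by an inverse of $\delta'$ modulo $p^m$.

\paragraph*{Step 1: We may assume that the residue fields in the support of $z_v$ are $p$-split.}
By Lemma \ref{lem CHT}, there is a solvable Galois extension $M/k$, linearly disjoint from $k'$, whose completions above $v\in S$ split all these residue fields. Let $k_1\subset M$ be the fixed field of a Sylow $p$-subgroup of $\gal(M/k)$. It is solvable of degree prime to $p$ over $k$.

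For a place $w$ of $k_1$ above $v\in S$, let $z_w$ be the pull-back of $z_v$ to $Y_{k_{1,w}}$. It has degree $\delta$. The residue fields in its support are split by a completion of $M$, which is Galois of $p$-power degree over $k_{1,w}$. The direct images of the $z_w$, for $w|v$, add up to $[k_1:k]z_v$. Hence a solution over $k_1$, for the cycles $z_w$ and the field $k'k_1$, is a solution over $k$, with $u$ replaced by $u[k_1:k]$.

\paragraph*{Step 2: Decomposition into blocks of degree $p^a$.}
Fix $v\in S$. For a finite extension $L/k_v$, a \emph{block over $L$} is a point $c\in Y(A)$, where $A$ is a $p$-split \'etale $L$-algebra of degree $p^a$, whose image in $Y_{k_v}$ lies in the support of $z_v$. It defines a cycle $[c]\in Z_0(Y_{k_v})$ of degree $p^a[L:k_v]$.

Choose an effective cycle $z_v^+$, with support contained in that of $z_v$, such that $z_v^+\equiv z_v\pmod{p^{m+a}}$. Its degree is $p^ad_v$, with $d_v\equiv1\pmod{p^m}$. We claim that
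\[z_v^+=[c_{v,1}]+\dots+[c_{v,r_v}]\]
for blocks $c_{v,i}$ over extensions $L_{v,i}/k_v$ of $p$-power degree.

List the points of $z_v^+$ with multiplicity. By Step 1 their degrees are powers of $p$. Suppose that $y$ has degree at least $p^a$. Since $k_v(y)$ lies in a Galois extension of $p$-power degree, it has a subfield $L\supset k_v$ with $[k_v(y):L]=p^a$. So $y$ is by itself a block over $L$.

The remaining points have degrees smaller than $p^a$, and the sum of these degrees is divisible by $p^a$. Order these points by decreasing degree. Each partial sum of degrees is a multiple of the next degree, and so is $p^a$. Hence the partial sums skip no multiple of $p^a$. The remaining points therefore fall into groups of total degree $p^a$, and each group is a block over $k_v$. This proves the claim.

Comparing degrees gives $\sum_i[L_{v,i}:k_v]=d_v$. As $d_v$ is prime to $p$, one of the $L_{v,i}$ equals $k_v$. We may assume that it is $L_{v,1}$.

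\paragraph*{Step 3: One block at each place.}
Apply Lemma \ref{lem affine} to the fields $L_{v,i}$, with $N=p^m$. We obtain a solvable extension $k_2/k$, linearly disjoint from $k'$, with $[k_2:k]\equiv1\pmod{p^m}$ and
\[k_2\otimes_kk_v\cong L_{v,1}\times\dots\times L_{v,r_v}\times C_v\qquad(v\in S).\]
Here $\dim_{k_v}C_v=[k_2:k]-d_v$ is divisible by $p^m$.

We attach a block $c_w$ over $k_{2,w}$ to each place $w$ of $k_2$ above $v\in S$. If $w$ corresponds to the factor $L_{v,i}$, take $c_w=c_{v,i}$. If $w$ corresponds to a factor of $C_v$, take for $c_w$ the base change of $c_{v,1}$. Then
\[\sum_{w|v}[c_w]=z_v^++(\dim_{k_v}C_v)\,[c_{v,1}]\equiv z_v\pmod{p^m}.\]

\paragraph*{Step 4: From blocks to points.}
Let $A_w$ be the algebra over which $c_w$ is defined. Lemma \ref{lem tower}, applied over $k_2$, gives a solvable extension $K/k_2$ of degree $p^a$, linearly disjoint from $k'k_2$, with $K\otimes_{k_2}k_{2,w}\cong A_w$ for every $w$ above $S$. Through these isomorphisms, $c_w$ becomes a family of points $y_{w'}\in Y(K_{w'})$ indexed by the places $w'$ of $K$ above $w$, and $\sum_{w'|w}[y_{w'}]=[c_w]$. Conditions (ii) and (iii) hold with $u=1$. Condition (i) holds because $[K:k]=p^a[k_2:k]$.
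\end{proof}

\section{Statement and proof of the main theorem}\label{section main}

For $v\in\Omega_k$, the set $X(\bar k_v)$ carries the $v$-adic topology. If $x\in X(K)$, its \emph{conjugates at $v$} are its images in $X(\bar k_v)$ under the $k$-embeddings $K\to\bar k_v$.

\begin{thm}\label{main thm}
Let $X$ be a homogeneous space of a connected linear $k$-group, with geometric stabiliser $\bar H$. Let $p$ be a prime and let $S\subset\Omega_k$ be finite.
\begin{itemize}
\item[(A)] Let $(x_v)$ lie in the Brauer--Manin set of $X$. For $v\in S$, let $U_v\subset X(\bar k_v)$ be an open neighbourhood of $x_v$. Then there are an extension $K/k$, whose degree is prime to $p$ and divides $\nu(\bar H^\f)$, and a point $x\in X(K)$ whose conjugates at $v$ lie in $U_v$ for all $v\in S$.
\item[(B)] Let $(z_v)$ be an adelic zero-cycle of degree $\delta\neq0$ orthogonal to $(\brnr X)\{p\}$, and let $m\geq1$. For $v\in S$, let $U_v\subset X(\bar k_v)$ be an open set containing the geometric points of the support of $z_v$. Then there are a solvable extension $K/k$ with $\ord_p[K:k]=\ord_p\delta$, a point $x\in X(K)$ and an integer $u$ prime to $p$ such that, for all $v\in S$, the conjugates of $x$ at $v$ lie in $U_v$ and
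\[[x]=uz_v\quad\text{in }\CH_0(X^c_{k_v})/p^m.\]
\end{itemize}
\end{thm}

We first draw the consequences. Theorem \ref{thm points} is part (A), together with part (B) for $z_v=[x_v]$.

\begin{proof}[Proof of Theorem \ref{thm cycles}]
If $K/k$ is solvable and $x\in X(K)$, then $[x]$ is a multiple of a solvable closed point whose degree divides $[K:k]$. Part (B), applied to any closed point of $X$, shows that solvable closed points exist. Let $Z_0^\sol$ be the group of cycles they generate, and let $I^\sol$ be the greatest common divisor of their degrees. Applying (B) at every prime to a global cycle of degree $I(X)$, we find that $I^\sol$ divides $I(X)$. This proves (a).

For (b), we may assume that $S$ is not empty. After adding a solvable closed point to all the $z_v$, we may also assume that $\delta\neq0$. By (B), for each prime power $p^m$, the class of $(z_v)_{v\in S}$ in $\prod_{v\in S}\CH_0(X^c_{k_v})/p^m$ comes from $Z_0^\sol$. By the Chinese remainder theorem, there is $z\in Z_0^\sol$ with the same class as $z_v$ modulo $NI^\sol$ for all $v\in S$. Then $\delta-\deg z$ is divisible by $NI^\sol$, so it equals $N\deg z'$ for some $z'\in Z_0^\sol$. The cycle $z+Nz'$ has the required properties.
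\end{proof}

Part (A) makes \eqref{E1} effective when there is no obstruction to rational points.

\begin{cor}\label{cor effective}
If the Brauer--Manin set of $X$ is not empty, then $X$ has an effective zero-cycle of every degree $d\geq\nu(\bar H^\f)^2$.
\end{cor}

\begin{proof}
Put $\nu=\nu(\bar H^\f)$. By (A), there are effective cycles whose degrees $e_1,\dots,e_s$ divide $\nu$ and have no common factor. The $e_i$ generate $\z/e_1$, so every class modulo $e_1$ is a sum of fewer than $e_1$ of them, with repetitions allowed. Such a sum is smaller than $\nu^2$. It remains to add a multiple of $e_1$.
\end{proof}

\begin{cor}\label{cor embedding}
Let $1\to F\to E\to\Gamma_k\to1$ be an extension of profinite groups with $F$ finite. Suppose that it splits over $\Gamma_L$ for a finite extension $L/k$. Then, for every prime $p$, it splits over $\Gamma_K$ for a solvable extension $K/k$ with $\ord_p[K:k]=\ord_p[L:k]$.
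\end{cor}

\begin{proof}
By \cite[Cor.~3.3]{DLA}, the extension is isomorphic to $E_X$ for a homogeneous space $X$ of some $\sln$. Since torsors under $\sln$ over a field are trivial, $E_X$ splits over $\Gamma_K$ if and only if $X(K)\neq\emptyset$ (cf.~\cite[\S2.3]{DLA}). Apply (B) to the cycle of an $L$-point.
\end{proof}

Over number fields, a homogeneous space can have a zero-cycle of degree $1$ and no rational point \cite{Florence}. Let $k^\sol$ be the maximal solvable extension of $k$, and let $k_{(p)}$ be the fixed field of a Sylow $p$-subgroup $P$ of $\gal(k^\sol/k)$. This field still has many finite extensions of degree prime to $p$. Nevertheless, such examples do not exist over it.

\begin{cor}\label{cor sylow}
A homogeneous space of a connected linear group over $k_{(p)}$ has a rational point as soon as it has a zero-cycle of degree prime to $p$.
\end{cor}

\begin{proof}
The group, the space and the cycle are defined over a finite extension $k_1\subset k_{(p)}$ of $k$. By (B), there is a point over a solvable extension $K/k_1$ of degree prime to $p$. We have $K\subset k^\sol$. The subgroup $\gal(k^\sol/K)$ of $\gal(k^\sol/k_1)$ has index prime to $p$, so it contains a conjugate of $P$. Hence $K$ embeds into $k_{(p)}$ over $k_1$.
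\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}]
We prove the two parts together. In case (A), put $z_v=[x_v]$. We are free to increase $m$, and to enlarge $S$ by taking $U_v=X(\bar k_v)$ at the new places.

\paragraph*{Step 1: Passage to a Sylow cover.}
Let $\pi:Y\to X$ be given by Proposition \ref{prop cover}, and let $e$ be its degree. Let $B\subset\brnr Y$ and $k'/k$ be given by Lemma \ref{lem brauer}. Enlarge $S$ so that, for $v\notin S$, the set $Y(k_v)$ is not empty and $\langle\alpha,\cdot\rangle_v=0$ for all $\alpha\in B$. Increase $m$, and choose $N'$ prime to $p$, so that $p^mN'$ kills $B$.

For $\alpha\in B$, formula \eqref{projection} gives
\[\sum_{v\in S}\langle\alpha,\pi^*z_v\rangle_v=\sum_{v\in\Omega_k}\langle\alpha,\pi^*z_v\rangle_v=\sum_{v\in\Omega_k}\langle\cores_\pi\alpha,z_v\rangle_v .\]
By hypothesis, we therefore have
\begin{equation}\label{orth}
\sum_{v\in S}\langle\alpha,\pi^*z_v\rangle_v=0
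\end{equation}
for all $\alpha\in B$ in case (A), and for all $\alpha\in B\{p\}$ in case (B).

\paragraph*{Step 2: Choice of $K$ and of the local points.}
We construct an extension $K/k$, linearly disjoint from $k'$, and points $y_w\in Y(K_w)$ for $w$ above $S$. As before, we put $t_v=\sum_{w|v}[y_w]$.

In case (A), the fibre $\pi^{-1}(x_v)$ is the spectrum of an \'etale $k_v$-algebra $A_v$ of degree $e$. Choose a finite place $v_0\notin S$ which splits completely in $k'$. By Krasner's lemma and weak approximation for monic polynomials of degree $e$, there is a $k$-algebra $K$ of degree $e$ such that $K\otimes_kk_v\cong A_v$ for $v\in S$ and $K\otimes_kk_{v_0}$ is a field. Since $k'$ embeds into $k_{v_0}$, the algebra $K\otimes_kk'$ is a field. So $K$ is a field, linearly disjoint from $k'$. The inclusions $\spec A_v\subset Y_{k_v}$ provide the points $y_w$, and $t_v=\pi^*z_v$.

In case (B), apply Proposition \ref{prop spread} to the cycles $\pi^*z_v$, which have degree $e\delta$. We obtain a solvable extension $K$ with $\ord_p[K:k]=\ord_p\delta$, the points $y_w$, and an integer $u_0$ prime to $p$ such that
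\[t_v\equiv u_0\,\pi^*z_v\pmod{p^m},\qquad t_v\equiv0\pmod{N'}.\]

In both cases, $\pi(y_w)$ lies over the support of $z_v$. At the places $w$ not above $S$, choose any $y_w\in Y(K_w)$.

\paragraph*{Step 3: The family $(y_w)$ lies in the Brauer--Manin set of $Y_K$.}
By Lemma \ref{lem brauer} and reciprocity over $K$, it suffices to consider classes $\alpha\in B$. By the choice of $S$,
\[\sum_{w\in\Omega_K}\inv_{K_w}\alpha(y_w)=\sum_{v\in S}\langle\alpha,t_v\rangle_v .\]
In case (A), this sum vanishes by \eqref{orth}. In case (B), we may assume that $\alpha$ is killed either by $p^m$ or by $N'$. If it is killed by $p^m$, the sum is $u_0$ times the sum in \eqref{orth}, so it vanishes. If it is killed by $N'$, each term vanishes because $N'$ divides $t_v$.

\paragraph*{Step 4: Conclusion.}
The stabiliser of $Y_K$ has solvable component group. By Theorem \ref{thm solvable}, there is a point $y\in Y(K)$ as close as we wish to $y_w$ for every $w$ above $S$. Put $x=\pi(y)$.

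For $w$ above $v\in S$, each of the finitely many $k_v$-embeddings $K_w\to\bar k_v$ sends $\pi(y_w)$ into the open set $U_v$. If $y$ is close enough to the $y_w$, all the conjugates of $x$ at $v$ therefore lie in $U_v$. This proves (A), since there $[K:k]=e$.

In case (B), Lemma \ref{lem kollar} shows that, for $y$ close enough, the cycle $[x]$ is rationally equivalent on $X^c_{k_v}$ to
\[\sum_{w|v}[\pi(y_w)]=\pi_*t_v\equiv u_0\,\pi_*\pi^*z_v=u_0e\,z_v\pmod{p^m}.\]
The integer $u=u_0e$ is prime to $p$, and (B) is proved.
\end{proof}

\begin{rem}
The restriction to one prime is a real limit of the method. Take $X=\sln/A_5$. A point of $X$ over a field $K$ defines a homomorphism $\Gamma_K\to A_5$, up to conjugation. Choose two finite places $v_3$ and $v_5$ at which representatives of $\brnr X/\br k$ evaluate to zero. Modify a rational point at these two places so that the local homomorphisms are unramified, of orders $3$ and $5$ respectively. The resulting family lies in the Brauer--Manin set.

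Suppose that $[K:k]$ is prime to $15$ and that all the conjugates of $x\in X(K)$ are close to this family at $v_3$ and $v_5$. Some place above $v_3$ has local degree prime to $3$, and some place above $v_5$ has local degree prime to $5$. The homomorphism attached to $x$ then has image of order divisible by $15$, so it is onto $A_5$. By contrast, all the points constructed above have solvable image. The same argument shows that a two-prime version of Theorem \ref{thm points}(b) would realise, over a solvable extension of $k$, every finite group which is generated by any two of its elements of orders $p$ and $q$, where $p\neq q$ are primes dividing its order.
\end{rem}

\end{document}
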